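\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large\bf Finiteness of the Tetrade Spin Foam Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\bigskip
\centerline{{\bf Abstract}}

\bigskip
We prove that the state sum of Mikovi\'c's Euclidean tetrade spin foam model has a finite limit on every triangulation of a compact four-manifold when the spin cutoff is removed. No quantum group, gauge fixing or damping factor is needed. The convergence is absolute if the manifold has a boundary, while on the simplest four-sphere it depends on cancellations between the simple and the non-simple representations. The generating functional with sources for the tetrads and the spin connection, with its weights defined by group integrals, also converges, without any expansion in the sources. The main step is to show that the traces of the $SU(2)$ face holonomies of any triangulation have a joint density in $L^p$ for some $p>2$.
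\end{titlepage}

\section{Introduction}

A spin foam model replaces the gravitational path integral by a sum over group representations attached to a triangulation \cite{baez}. This sum has infinitely many terms even on a fixed triangulation, so the first question about any model is whether it converges. For the Barrett-Crane (BC) model \cite{bc} with the Perez-Rovelli amplitudes, finiteness was proved in \cite{perez} in the Euclidean case and in \cite{cpr} in the Lorentzian case. The answer depends on the face and edge amplitudes, which the construction of the model does not fix \cite{bcht,bd}. Similarly, the EPRL/FK state sum was shown to converge once its vertex is divided by a sufficiently high power of the dimensions of the representations \cite{mv}. These proofs use factors which decay at large spins, and they establish absolute convergence.

Mikovi\'c \cite{mik} proposed a model whose weights come from integrating out the tetrads in the Palatini action. It has the vertex amplitude of the $Spin(4)$ BF theory, and its face weights are the regularized character coefficients of the inverse Pfaffian of the curvature. Sources for the tetrads and the connection can be included, which is the starting point for coupling fermions. The convergence of the state sum was posed as an open problem in \cite{mik,mik2}, and we know of no later solution. The methods above do not apply, since the face weights do not decay and there is no adjustable edge amplitude. In the holonomy variables the same difficulty appears as a non-integrable pole for every face.

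In this paper we prove that the model is finite on every triangulation. We treat each face weight as a singular integral operator of Hilbert transform type, acting on the joint density of the traces of the face holonomies. The problem is then to show that this density is slightly better than square integrable. Holonomy variables were used to prove finiteness of the BC model in \cite{cher}, and sums over representations were related to densities of push-forward measures in \cite{aa}. The $L^p$ norms of such densities have been estimated by negative moments of Jacobians in \cite{ghs}, and by exploiting linearity in some of the variables in \cite{aagks}. We use both ideas. The general theory \cite{ghs} guarantees only some $p>1$ for a generically submersive map. We need $p>2$, and this requires the combinatorics of a four-dimensional triangulation.

In section two we state the result for pure gravity and reduce it to a theorem about the density, which is proved in section three. In section four we include the sources, and section five contains our conclusions.

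\section{Pure gravity state sum}

Let $T$ be a finite simplicial complex which triangulates a compact connected four-manifold $M$. The index $l$ labels the tetrahedra (dual edges), and $f$ labels the $F$ interior triangles (dual faces). A boundary tetrahedron carries a dual half-edge. We identify $SU(2)$ with the unit quaternions $S^3\subset\RR^4$, so that $g^{-1}=\bar g$ and $\la g,h\ra={\rm Re}\,\bar gh$, and we denote the normalized Haar measure by $dg$. For $x={\rm Re}\,g=\cos\theta$, $0\le\theta\le\pi$, the characters
\[ \chi_n(g)=\frac{\sin n\theta}{\sin\theta}\,,\qquad n=1,2,\dots, \]
form an orthonormal basis for the measure $d\nu=\frac2\pi\sqrt{1-x^2}\,dx$.

Let $g_f$ be the ordered product of the variables $g_l$ around $f$. For a bounded measurable function $\phi$ of the $g_l$, put
\begin{equation} W_\phi(n)=\int\prod_l dg_l\;\phi(g)\prod_f\chi_{n_f}(g_f)\,. \end{equation}
We label an irreducible representation (irrep) $(j_+,j_-)$ of $Spin(4)$ by the dimensions $(m,n)=(2j_++1,2j_-+1)$. At fixed face labels, the finite sum over intertwiners of the product of the BF vertex amplitudes is $W_1(m)W_1(n)$. The state sum of \cite{mik} with a cutoff is therefore the case $\phi=\psi=1$ of
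\begin{equation}\label{ZN}
Z_N(\phi,\psi)=\sum_{m_f\le N_f^+}\ \sum_{n_f\le N_f^-}W_\phi(m)\,W_\psi(n)\prod_f\Delta(m_f,n_f)\,.
\end{equation}
Wilson loops and boundary spin networks are finite sums of products $\phi(g^+)\psi(g^-)$, so (\ref{ZN}) covers their amplitudes as well. By $N\to\infty$ we mean that all the $N_f^\pm$ tend to infinity, at arbitrary relative rates.

The face weight obtained in \cite{mik} is
\begin{equation}\label{DM}
\Delta_M=-\frac1{2\xi}\left[2\Theta(j_--j_+)-\Theta(j_--j_++1)-\Theta(j_--j_+-1)\right],
\end{equation}
where $\Theta$ is the step function and $\xi=1$. The value $c=\Theta(0)$ is a parameter, for which $0$, $1$ and $\frac12$ are suggested there. We allow any $c$, and we allow (\ref{DM}) to be used either for all irreps or only for those of $SO(4)$.

Up to a constant, the group function behind (\ref{DM}) is $(E_+^2-E_-^2)^{-1}$, where $E=2\theta$. In the derivation of (\ref{DM}) the integration is extended over the whole Lie algebra. If one integrates over the group instead, one obtains
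\begin{equation}\label{DH}
\Delta_{\rm pv}={\rm pv}\!\int\frac{\chi_m(g^+)\chi_n(g^-)}{E_+^2-E_-^2}\,dg^+dg^-,\qquad
\Delta_{+}=\int\frac{\chi_m(g^+)\chi_n(g^-)}{E_+^2-E_-^2+i0}\,dg^+dg^-,
\end{equation}
according to the prescription for the pole. We treat all three weights.

\begin{theorem}\label{main}
(a) For every $T$, all bounded $\phi,\psi$ and each of the weights $\Delta_M$, $\Delta_{\rm pv}$, $\Delta_+$, the sum $Z_N(\phi,\psi)$ has a finite limit as $N\to\infty$.

(b) The sum with the weight $\Delta_M$ converges absolutely if $\partial M\neq\emptyset$. It also converges absolutely for closed $M$ if the labels of the four triangles of one tetrahedron are held fixed.

(c) If $T$ is the boundary of a five-simplex, $\phi=\psi=1$ and $c\neq\frac12$, the sum with the weight $\Delta_M$ does not converge absolutely.
\end{theorem}

Parts (a) and (b) rest on the following result, in which the $g_l$ are regarded as independent Haar distributed random variables and $x_f={\rm Re}\,g_f$.

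\begin{theorem}\label{dens}
(a) For every $T$ there is $p>2$ such that the $F$ variables $x_f$ have a joint density $\rho\in L^p([-1,1]^F,dx)$.

(b) Let $S$ be a set of interior triangles, and suppose that some tetrahedron has no triangle in $S$. Then $(x_f)_{f\in S}$ has a density $w$ with respect to the product measure $\nu^S$, and $w\in L^p(\nu^S)$ for some $p>2$.
\end{theorem}

Let $e_n(x)=\frac2\pi\sin n\theta$, so that $\chi_n\,d\nu=e_n\,dx$. We call a weight \emph{admissible} if $\Delta(m,n)=B(e_m,e_n)$ for a bounded bilinear form $B$ on $L^2([-1,1],dx)$.

\begin{lemma}\label{adm}
The weights $\Delta_M$, $\Delta_{\rm pv}$ and $\Delta_+$ are admissible.
\end{lemma}

\begin{proof}
We have $\Delta_M(m,n)=\delta_{n-m}$, where $\delta(\theta)=\sum_k\delta_ke^{ik\theta}$ is given by
\[ 2\xi\,\delta(\theta)=c\,e^{-2i\theta}+1-2c+(c-1)e^{2i\theta}-2i\sin\theta\,. \]
The last term is absent for $SO(4)$. In both cases $\delta(0)=\delta(\pi)=0$, so $|\delta(\theta)|\le C|\sin\theta|$. For finite sequences $a_m,b_n$ put $a(\theta)=\sum a_me^{im\theta}$ and $b(\theta)=\sum b_ne^{in\theta}$. Then
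\begin{equation}\label{toep}
\sum_{m,n}\delta_{n-m}a_mb_n=\frac1{2\pi}\int_{-\pi}^{\pi}\delta(\theta)\,a(\theta)\,b(-\theta)\,d\theta\,.
\end{equation}
The Hilbert transform is an isometry of $L^2(\RR)$, and the classical formula for the Chebyshev polynomials \cite[\S22.13]{as} reads
\[ \frac1\pi\,{\rm pv}\!\int_{-1}^1\frac{\sin(m\arccos y)}{x-y}\,dy=\cos m\theta\,,\qquad |x|<1,\ m\ge1\,. \]
Hence, with the norms taken in $L^2([-1,1],dx)$,
\begin{align*}
\int_{-\pi}^\pi|a(\theta)|^2|\sin\theta|\,d\theta
&=2\Big\|\sum a_m\cos m\theta\Big\|^2+2\Big\|\sum a_m\sin m\theta\Big\|^2\\
&\le4\Big\|\sum a_m\sin m\theta\Big\|^2 .
\end{align*}
By the Cauchy-Schwarz inequality, (\ref{toep}) is at most $C'\|\sum a_me_m\|\,\|\sum b_ne_n\|$ in modulus. This proves the claim for $\Delta_M$.

For (\ref{DH}) we use the variable $z=E^2=4\theta^2$. Since $|dx/dz|=\sin\theta/8\theta$ is bounded, the map
\begin{equation}\label{chv} u(x)\mapsto u(x)\,|dx/dz| \end{equation}
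is bounded from $L^2(dx)$ to $L^2(dz)$. In this variable the kernels are ${\rm pv}\,(z-z')^{-1}$ and $(z-z'+i0)^{-1}$, which act as bounded Fourier multipliers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) We allow each face to have its own admissible weight, with the form $B_f$. The image of the measure $\phi\prod dg_l$ under $g\mapsto(x_f)$ has a density $\rho_\phi$ with $|\rho_\phi|\le\|\phi\|_\infty\,\rho$. Thus $\rho_\phi\in L^p(dx)$ with $p>2$, and
\[ W_\phi(n)=\int_{[0,\pi]^F}\rho_\phi\,\prod_f\sin(n_f\theta_f)\,d\theta_f\,. \]
It follows that $P_N\rho_\phi=\sum_{n_f\le N_f}W_\phi(n)\prod_fe_{n_f}$ is a rectangular partial sum of the sine series of $\rho_\phi$, and
\[ Z_N(\phi,\psi)=\Big(\bigotimes_fB_f\Big)(P_{N^+}\rho_\phi,\,P_{N^-}\rho_\psi)\,. \]

By the theorem of Hunt, Muckenhoupt and Wheeden \cite{hmw}, the partial sums of Fourier series are uniformly bounded operators on $L^p(v\,d\theta)$, $1<p<\infty$, if
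\[ \sup_I\Big(\frac1{|I|}\int_Iv\Big)\Big(\frac1{|I|}\int_Iv^{-1/(p-1)}\Big)^{p-1}<\infty\,, \]
where $I$ runs over the arcs of the circle. The weight $v=|\sin\theta|$ satisfies this condition precisely when $p>2$. We apply the theorem to odd functions, one variable at a time, and use $|dx|=\sin\theta\,d\theta$. This shows that the $P_N$ are uniformly bounded on $L^p([-1,1]^F,dx)$. Since the sine polynomials are dense, $P_N\rho_\phi\to\rho_\phi$ in $L^p$, and hence in $L^2$. A tensor product of bounded forms on Hilbert spaces is bounded, so
\begin{equation}\label{Z}
\begin{gathered}
Z(\phi,\psi)=\lim_{N\to\infty}Z_N(\phi,\psi)=\Big(\bigotimes_fB_f\Big)(\rho_\phi,\rho_\psi)\,,\\
|Z(\phi,\psi)|\le\|\rho\|_2^2\,\|\phi\|_\infty\|\psi\|_\infty\prod_f\|B_f\|\,.
\end{gathered}
\end{equation}

(b) Let $S$ be the set of triangles whose labels are summed, and absorb any fixed characters into $\phi$ and $\psi$. Theorem \ref{dens}(b) applies in both cases, because a boundary tetrahedron has no interior triangle. The $W_\phi(n)$ are the coefficients, in the orthonormal basis $\prod\chi_{n_f}$, of a function bounded in modulus by $\|\phi\|_\infty w\in L^2(\nu^S)$. Hence $W_\phi,W_\psi\in\ell^2$. The matrix $|\Delta_M(m,n)|$ has finitely many non-zero diagonals, all constant, so it and its tensor powers are bounded on $\ell^2$.

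(c) There are 6 four-simplices, 15 tetrahedra and 20 triangles. By gauge invariance we may set the five variables on a spanning tree of the dual graph equal to 1. If the other ten lie within the angle $\epsilon/3$ of 1, then $x$ lies in $U_\epsilon=\{\theta_f\le\epsilon\ \text{for all } f\}$. The probability of $U_\epsilon$ is therefore at least a positive constant times $\epsilon^{30}$, while $\nu^{20}(U_\epsilon)=O(\epsilon^{60})$. If $\sum_nW_1(n)^2$ were finite, the distribution would have a density $w\in L^2(\nu^{20})$. The same probability would then be at most
\[ \|w1_{U_\epsilon}\|_2\;\nu^{20}(U_\epsilon)^{1/2}=o(\epsilon^{30})\,, \]
a contradiction. Since $\Delta_M(n,n)=(1-2c)/2\xi\ne0$, the terms with $m=n$ already fail to be absolutely summable.
\end{proof}

Note that in case (c) the simple irreps $j_+=j_-$ alone give a divergent sum, so the neighbouring irreps in (\ref{DM}) are essential for finiteness. Note also that the $Z_N$ are bounded uniformly in $N$. A heat kernel cutoff, being an average of sharp cutoffs, therefore gives the same limit. Finally, for the weight $\Delta_+$ the formula $(t+i0)^{-1}=-i\int_0^\infty e^{i\beta t}d\beta$ turns (\ref{Z}) into
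\[ Z(1,1)=(-i)^F\int_{\RR_+^F}d\beta\,\Big|\int\prod_ldg_l\;e^{i\sum_f\beta_fE_f^2}\Big|^2 . \]
The integrand is continuous and equals 1 at $\beta=0$. This partition function is thus non-zero, and normalized expectation values exist for every $T$.

\section{Distribution of the face holonomies}

We prove Theorem \ref{dens} by integrating over one four-simplex at a time. We write $\EE$ for an expectation value. The sign $\lesssim$ denotes an inequality up to a constant which may depend on the exponents, but not on any group element or subspace.

Let $X$ be a random variable with values in a $\sigma$-finite measure space with the measure $\mu$. A random variable $R$, with $0<R<\infty$ almost surely, will be called a \emph{majorant} for $X$ if
\begin{equation} \EE\,[H(X)/R]\le\int H\,d\mu\qquad\text{for all }H\ge0\,. \end{equation}
In this case $X$ has a density $\rho_X$. For $s>0$, H\"older's inequality gives $\EE H(X)\le(\EE R^s)^{1/(1+s)}\|H\|_{(1+s)/s}$, and by duality
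\begin{equation}\label{maj} \int\rho_X^{1+s}\,d\mu\le\EE R^s\,. \end{equation}
Conversely, if $X$ has a density, then $R=\rho_X(X)$ is a majorant for which (\ref{maj}) is an equality. We call it the \emph{exact} majorant.

Majorants multiply in the following sense. Let $G_1,G_2,\dots$ be finitely many independent variables, and let $X_k$ and $R_k$ be functions of $G_k$ and $G_{>k}=(G_{k+1},\dots)$. If $R_k$ is a majorant for $X_k$ conditionally on $G_{>k}$, then $\prod R_k$ is a majorant for $(X_1,X_2,\dots)$. This follows by integrating over $G_1$, then over $G_2$, and so on.

Our majorants will be built from distances. Let $d_k(g)$ stand for the distance from $g\in S^3$ to a linear subspace of $\RR^4$ of codimension $k$. The subspace may be different at each occurrence.

\begin{lemma}\label{sph}
For $0<s<1$ and unit vectors $\eta,\zeta$,
\[ \int(d_1d_3d_3)^{-s}dg\lesssim1\,,\quad\int(d_2d_2)^{-s}dg\lesssim1\,,\quad
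\int|\la g,\eta\ra\la g,\zeta\ra|^{-s}dg\lesssim|\eta\wedge\zeta|^{-s}. \]
\end{lemma}

\begin{proof}
By homogeneity we may replace $g$ by a standard Gaussian vector. For a standard Gaussian number $\tau$ and any real $\alpha,\beta$ one has
\begin{equation}\label{gauss} \EE\,|\alpha\tau+\beta|^{-s}\lesssim|\alpha|^{-s}. \end{equation}
By the inequality of the arithmetic and geometric means, we may assume that the two factors $d_3$ coincide, and likewise the two factors $d_2$. Write $d_1=|\la g,\eta\ra|$, and choose orthonormal $\eta',\eta''$ perpendicular both to $\eta$ and to the line which defines $d_3$. Then $d_1d_3^2\ge|\la g,\eta\ra\la g,\eta'\ra\la g,\eta''\ra|$, a product of independent Gaussians. Similarly, $d_2^2$ dominates a product of two orthogonal coordinates. For the last integral, condition on $\la g,\eta\ra$ and use (\ref{gauss}) with $\alpha=|\eta\wedge\zeta|$.
\end{proof}

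The first two bounds remain true if a factor is omitted or an index is raised. We say that a function $D$ of $g_1,\dots,g_4$ has the \emph{type} $[I_4|I_3|I_2]$ if
\[ D=\prod_{i=2}^4\prod_{k\in I_i}d_k(g_i)\,, \]
where the subspaces in the factors $d_k(g_i)$ do not depend on the $g_j$ with $j\ge i$. Integrating in the order $g_4,g_3,g_2$ we obtain
\begin{equation}\label{type} \EE D^{-s}\lesssim1\qquad(0<s<1) \end{equation}
whenever each list $I_i$ arises from $133$ or $22$ by omitting or raising entries.

The traces around the triangles of one four-simplex are described by the following local model. Take $r$ independent Haar variables $g_i$, indexed by $1,\dots,4$ if $r=4$ and by $0,\dots,4$ if $r=5$. Given unit quaternions $h_{ij}=\bar h_{ji}$, put
\[ x_{ij}=\cos\theta_{ij}={\rm Re}\,(\bar g_ih_{ij}g_j)=\la g_i,v_{ij}\ra\,,\qquad v_{ij}=h_{ij}g_j\,. \]
We denote the joint density of the $x_{ij}$ by $\rho_h$ when it is taken with respect to $dx$, and by $w_h$ when it is taken with respect to the product of the measures $\nu$. Since $d\nu/dx\le1$, we have $\int\rho_h^p\,dx\le\int w_h^p\,d\nu$ for $p\ge1$.

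\begin{lemma}\label{four}
Let $r=4$. For every $h$ the variables $x_{ij}$ have a majorant ${\rm const}/D$ with respect to $dx$, where $D$ has the type $[1|2|33]$. Moreover, $\int w_h^{1+s}d\nu\lesssim1$ for $0<s<1$.
\end{lemma}

\begin{proof}
The projections of a uniform point of $S^3$ to $\RR^1$, $\RR^2$ and $\RR^3$ have the densities $\frac2\pi(1-|y|^2)^{1/2}$, $\frac1\pi$ and $\frac1{\pi^2}(1-|y|^2)^{-1/2}$ on the unit balls. We use $g_4$ for $(x_{41},x_{42},x_{43})$, then $g_3$ for $(x_{31},x_{32})$, and $g_2$ for $x_{21}$. After linear changes of variables, the product of the three exact majorants is at most ${\rm const}/D$, where
\begin{equation}\label{D} D=|\det(g_4,v_{41},v_{42},v_{43})|\;|v_{31}\wedge v_{32}|\,. \end{equation}
Writing the determinant as a product of successive heights gives $d_1(g_4)d_2(g_3)d_3(g_2)$, and $|v_{31}\wedge v_{32}|=d_3(g_2)$. This proves the first claim.

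The variable $x_{21}$ has the distribution $\nu$. Hence a majorant with respect to $\nu$ is
\[ {\rm const}\,\big(D\sin\theta_{41}\sin\theta_{42}\sin\theta_{43}\sin\theta_{31}\sin\theta_{32}\big)^{-1}, \]
where $\sin\theta_{ij}=|g_i\wedge v_{ij}|=d_3(g_i)$. The sine of the angle between two lines obeys the triangle inequality, so that
\[ \frac1{\sin\theta_{41}\sin\theta_{42}}\le\frac1{|v_{41}\wedge v_{42}|}\Big(\frac1{\sin\theta_{41}}+\frac1{\sin\theta_{42}}\Big). \]
The majorant is thus bounded by two terms whose denominators have the type $[133|233|333]$. Now use (\ref{maj}) and (\ref{type}).
\end{proof}

This gives every exponent $p<2$, uniformly in $h$. One can go beyond $p=2$ by averaging over $h$.

\begin{lemma}\label{aver}
Let the $h_{ij}$, $i<j$, be independent and Haar distributed. For $r=4$ and $r=5$ the density $w_h$ exists almost surely, and $\EE_h\int w_h^{1+s_1}d\nu<\infty$ for some $s_1>1$. For $r=4$ one also has $\EE_h\|\rho_h\|^2_{L^q(dx)}<\infty$ for $2<q<4$.
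\end{lemma}

\begin{proof}
Let $V_h(n)=\int dg\prod_{i<j}\chi_{n_{ij}}(\bar g_ih_{ij}g_j)$. Write $V_h(n)^2$ as an integral over $g$ and $g'$, and put $k_i=\bar g_ig_i'$. The orthogonality relation $\int\chi_n(hu)\chi_n(hv)\,dh=\chi_n(u\bar v)/n$ gives
\[ \EE_hV_h(n)^2=\int\prod_idk_i\prod_{i<j}\frac{\chi_{n_{ij}}(k_i\bar k_j)}{n_{ij}}\,. \]
For $0<a<1$ we have $|\sum_nn^{a-1}t^n\sin n\theta|\lesssim\theta^{-a}$, uniformly in $0<t<1$. To see this, bound the terms with $n\le1/\theta$ by $n^{a-1}$, and sum the remaining ones by parts, using that the partial sums of $\sin n\theta$ are $O(1/\theta)$. Letting $t\to1$ we obtain, by monotone convergence,
\begin{equation}\label{sob}
\EE_h\sum_nV_h(n)^2\prod_{i<j}n_{ij}^a\lesssim\int\prod_idk_i\prod_{i<j}|k_i\wedge k_j|^{-1-a}.
\end{equation}
The integrand is the product over $i$ of the $r$ functions $\prod_{j\ne i}|k_i\wedge k_j|^{-(1+a)/2}$. Each of them is in $L^r$ if $(1+a)r/2<3$. By H\"older's inequality, (\ref{sob}) is finite for $a<\frac12$ if $r=4$, and for $a<\frac15$ if $r=5$. In particular, $w_h=\sum_nV_h(n)\prod\chi_{n_{ij}}$ exists in $L^2(\nu)$ for almost all $h$.

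Let $w^{(K)}$ be the part of this series with $K\le\max n_{ij}<2K$, where $K=1,2,4,\dots$. Then $\EE_h\int|w^{(K)}|^2d\nu\lesssim K^{-a}$. There are at most ten labels and $|\chi_n|\le n$, so $|w^{(K)}|\le(2K)^{30}$. Therefore $\EE_h\int|w^{(K)}|^pd\nu\lesssim K^{30(p-2)-a}$, and $\sum_Kw^{(K)}$ converges in $L^p(dh\,d\nu)$ for $2<p<2+a/30$.

For $r=4$ we have $\rho_h=\sum_nV_h(n)\prod e_{n_{ij}}$. Let $q'=q/(q-1)$. The Hausdorff-Young and H\"older inequalities give
\[ \|\rho_h\|_{L^q(dx)}^2\le\|\rho_h\|_{L^q(d\theta)}^2\lesssim\|V_h\|^2_{\ell^{q'}}\lesssim\sum_nV_h(n)^2\prod n_{ij}^a\,, \]
provided that $a>1-2/q$. For $q<4$ this is compatible with $a<\frac12$.
\end{proof}

Lemma \ref{four} has no analogue for $r=5$. If all $h_{ij}=1$, the $x_{ij}$ form the Gram matrix of five vectors in $\RR^4$, and they lie on a hypersurface. We need to control the degeneration near such $h$.

\begin{lemma}\label{five}
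Let $r=5$ and $0<s<1$. For almost all $h$,
\begin{equation}\label{Y} \int\rho_h^{1+s}dx\lesssim\int dg_1dg_2dg_3\;D_0^{-s}D_1^{-s}\,. \end{equation}
Here $D_0$ is independent of $h_{01},\dots,h_{04}$ and satisfies $\int dg_1dg_2dg_3\,D_0^{-s}\lesssim1$, while $D_1$ has the type $[3|2|3]$ as a function of $h_{01},\dots,h_{04}$.
\end{lemma}

\begin{proof}
The variable $x_{21}$ has a bounded density. Fix $g_1,g_2$, and let $\mathcal J$ be the Jacobian of the map from $(g_3,g_4,g_0)\in(S^3)^3$ to the other nine traces. A fibre of this map is given by twelve equations of degree at most two in $\RR^{12}$, so by B\'ezout's theorem it has at most $2^{12}$ points with $\mathcal J\ne0$. By the area formula, ${\rm const}/|\mathcal J|$ is a majorant as soon as $\mathcal J\neq0$ almost surely. This will follow from the estimates below.

Let $\Gamma$ be the unit generator of the rotations which fix $v_{31}$ and $v_{32}$, so that $|\Gamma g_3|=d_2(g_3)$. The variation $\dot g_3=\Gamma g_3$ preserves $x_{31}$ and $x_{32}$. There is a unique accompanying variation $\dot g_4$ such that $x_{41},x_{42},x_{43}$ are preserved as well. Put $u_i=h_{0i}g_i$, so that $x_{0i}=\la g_0,u_i\ra$. The matrix $U$ with the columns $u_1,\dots,u_4$ is almost surely invertible, and we define a linear map $L$ by
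\[ Lu_1=Lu_2=0\,,\qquad Lu_3=\dot u_3=h_{03}\Gamma g_3\,,\qquad Lu_4=h_{04}\dot g_4\,. \]

Adding multiples of the $g_4$ columns to the column of the direction $\Gamma g_3$ makes the Jacobian matrix block triangular. The block of $(x_{31},x_{32})$ has the determinant $\pm|g_3\wedge v_{31}\wedge v_{32}|=\pm|v_{31}\wedge v_{32}|\,|\Gamma g_3|$. The block of $(x_{41},x_{42},x_{43})$ has the determinant $\pm\det(g_4,v_{41},v_{42},v_{43})$. The block of the four $x_{0i}$ has three columns obtained by applying $U^T$ to an orthonormal basis of $g_0^\perp$, and the fourth column $U^TL^Tg_0/|\Gamma g_3|$. Hence, with $D$ as in (\ref{D}),
\begin{equation}\label{jac} |\mathcal J|=D\;|\det U|\;|\la g_0,Lg_0\ra|\,. \end{equation}

We first integrate over $g_0$. Let $\Pi$ be the plane spanned by $u_1,u_2$, and let $e\in\Pi$ be the unit vector along the projection of $\dot u_3$, which is almost surely non-zero. For a Gaussian vector $g=\tau e+g'$, $g'\perp e$, we have $\la g,Lg\ra=\tau\la L^Te,g'\ra+\la g',Lg'\ra$, and $L^Te\perp\Pi$. Applying (\ref{gauss}) twice gives $\int|\la g_0,Lg_0\ra|^{-s}dg_0\lesssim|L^Te|^{-s}$. Furthermore,
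\[ \dist(\dot u_3,\Pi^\perp)=\la e,\dot u_3\ra=\la L^Te,u_3\ra\le|L^Te|\,\dist(u_3,\Pi)\,. \]
If $\zeta$ is a unit normal to $u_1,u_2,u_3$, then $|\det U|=|u_1\wedge u_2|\dist(u_3,\Pi)\,|\la u_4,\zeta\ra|$. The factor $\dist(u_3,\Pi)$ cancels, and
\[ \int|\mathcal J|^{-s}dg_0\lesssim\big(D\;|u_1\wedge u_2|\,\dist(\dot u_3,\Pi^\perp)\,|\la u_4,\zeta\ra|\big)^{-s}. \]

Let $\eta$ be a unit normal to $v_{41},v_{42},v_{43}$. The last bound depends on $g_4$ only through $|\la g_4,\eta\ra\la h_{04}g_4,\zeta\ra|^{-s}$, which we integrate by Lemma \ref{sph}. Together with (\ref{maj}) this gives (\ref{Y}), with
\begin{align*}
D_0&=|v_{41}\wedge v_{42}\wedge v_{43}|\;|\Gamma g_3|\;|v_{31}\wedge v_{32}|\,,\\
D_1&=|h_{04}\eta\wedge\zeta|\;\dist\Big(h_{03}\frac{\Gamma g_3}{|\Gamma g_3|},\Pi^\perp\Big)\;|h_{02}g_2\wedge u_1|\,.
\end{align*}
As a function of the $g_i$, $D_0$ has the type $[\emptyset|22|33]$, so (\ref{type}) applies. Right multiplication by a unit quaternion is a linear isometry, so the three factors of $D_1$ are $d_3(h_{04})$, $d_2(h_{03})$ and $d_3(h_{02})$. Each of their subspaces involves only the $h_{0j}$ of smaller index.
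\end{proof}

\begin{proof}[Proof of Theorem \ref{dens}]
Order the four-simplices $\sigma_1,\sigma_2,\dots$ so that each one after the first shares a tetrahedron with an earlier one. Any $\sigma_1$ may be chosen. Assign every tetrahedron, and every triangle under consideration, to the first four-simplex which contains it. Let $G_k$ be the collection of the variables $g_l$ assigned to $\sigma_k$, and $X_k$ the collection of the traces assigned to $\sigma_k$.

A triangle assigned to $\sigma_k$ lies in two tetrahedra $i,j$ of $\sigma_k$, both assigned to $\sigma_k$. All the other tetrahedra containing it are assigned to later simplices. If we orient the dual edges away from $\sigma_k$, its trace is ${\rm Re}\,(\bar g_ih_{ij}g_j)$, where $h_{ij}$ is a product of distinct variables from $G_{>k}$ or their inverses. This product is non-empty, because an interior triangle lies in at least three tetrahedra. Different $h_{ij}$ have no variable in common, because a tetrahedron containing two triangles of $\sigma_k$ is a face of $\sigma_k$. Thus, for each $k$, the $h_{ij}$ are independent and Haar distributed.

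Let $R_k$ be the exact majorant of $X_k$ given $G_{>k}$, and put $Y_k(s)=\EE[R_k^s\,|\,G_{>k}]$. We call the block $(G_k,X_k)$ \emph{good} if $R_k$ exists and
\begin{equation}\label{good}
Y_k(s)\lesssim1\ \text{ almost surely for }0<s<1\,,\qquad\EE\,Y_k(s_0)<\infty\ \text{ for some }s_0>1\,.
\end{equation}

\smallskip
\emph{Step 1. If all the blocks are good, the joint density is in $L^p$ for some $p>2$.}
By (\ref{maj}) it suffices to show that $\prod R_k$ has a finite moment of some order greater than one. We use downward induction. Suppose that $R_{>k}=\prod_{i>k}R_i$ satisfies $\EE R_{>k}^t<\infty$ with $t>1$. For small $\lambda>0$ put $s=1+\lambda(s_0-1)/2$. Then $s=\lambda s_0+(1-\lambda)s'$ with $0<s'<1$, so that $Y_k(s)\le Y_k(s_0)^\lambda Y_k(s')^{1-\lambda}\lesssim Y_k(s_0)^\lambda$. Hence
\[ \EE(R_kR_{>k})^s=\EE\big[Y_k(s)R_{>k}^s\big]\lesssim\big(\EE\,Y_k(s_0)\big)^\lambda\big(\EE R_{>k}^{s/(1-\lambda)}\big)^{1-\lambda}, \]
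which is finite when $\lambda$ is so small that $s/(1-\lambda)\le t$.

\smallskip
\emph{Step 2. Proof of (b).}
Choose $\sigma_1$ to contain a tetrahedron which has no triangle in $S$. Then every $\sigma_k$ has a tetrahedron none of whose triangles contributes to $X_k$; for $k>1$ take one shared with an earlier simplex. Hence $X_k$ is a subfamily of the traces of the model with $r=4$, where any missing $g_i$ and $h_{ij}$ are supplied as auxiliary independent Haar variables. Passing to a marginal does not increase the $L^p(\nu)$ norm of a density. By Lemmas \ref{four} and \ref{aver} all the blocks are good with respect to $\nu$, and Step 1 proves (b). Since $d\nu/dx\le1$, this also proves (a) when $\partial M\ne\emptyset$.

\smallskip
\emph{Step 3. Proof of (a) for closed $M$.}
We now use the measure $dx$. The blocks with $k\ge3$ are good as before. We merge the first two blocks into one, and verify (\ref{good}) for it.

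The block $X_1$ is the model with $r=5$, and we give the index $0$ to the tetrahedron $\sigma_1\cap\sigma_2$. The block $X_2$ is the model with $r=4$. Denote its parameters by $h'$ and its variables by $b_1,\dots,b_4$, where $b_i$ belongs to the second tetrahedron of $\sigma_2$ which contains the triangle $0i$. The triangles $ij$ of $\sigma_1$ with $i,j\ge1$ do not lie in $\sigma_2$, so their $h_{ij}$ depend only on $G_{>2}$. For the other four we have
\[ h_{0i}=\bar b_i\,k_i\,, \]
where $k_i$ depends only on $G_{>2}$ and may be 1. Thus in Lemma \ref{five} the function $D_0$ is independent of $b$, and $D_1$ has the type $[3|2|3]$ in $b$. Let $\EE_b$ denote the average over $b$ at fixed $G_{>2}$, and let $0<s<1$.

By Lemma \ref{four}, the merged block has a majorant ${\rm const}\cdot R_1/D$, with $D$ of the type $[1|2|33]$ in $b$. The product $DD_1$ has the type $[13|22|333]$. By (\ref{Y}) and (\ref{type}),
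\[ \EE\big[(R_1/D)^s\,|\,G_{>2}\big]\lesssim\int dg_1dg_2dg_3\,D_0^{-s}\;\EE_b(DD_1)^{-s}\lesssim1\,. \]
In view of (\ref{maj}), this is the first condition in (\ref{good}).

For the second condition we use the majorant $R_1R_2$. Since $D_1^2$ has the type $[33|22|33]$, Minkowski's inequality applied to (\ref{Y}) gives $\EE_bY_1(s)^2\lesssim1$. The Cauchy-Schwarz inequality in $b$, and Lemma \ref{aver} with $q=7/2$, then give
\[ \EE\big[R_1^sR_2^{5/4}\big]=\EE\big[Y_1(s)R_2^{5/4}\big]\lesssim\EE\big[(\EE_bR_2^{5/2})^{1/2}\big]=\EE\,\|\rho_{h'}\|_{7/2}^{7/4}<\infty\,. \]
By the same lemma, $\EE R_1^{s_1}<\infty$ for some $s_1>1$. Put $\lambda=s_1/(\frac54+s_1-s)\in(0,1)$ and $s_0=\frac54\lambda$. Then also $s_0=\lambda s+(1-\lambda)s_1$, so that
\[ \EE(R_1R_2)^{s_0}\le\big(\EE[R_1^sR_2^{5/4}]\big)^\lambda\big(\EE R_1^{s_1}\big)^{1-\lambda}<\infty\,. \]
As $s\to1$, $s_0$ tends to $5s_1/(1+4s_1)>1$. The merged block is therefore good, and Step 1 completes the proof.
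\end{proof}

\section{State sum with sources}

The generating functional $Z_0(J,j)$ of \cite{mik} is obtained by assigning to the edges and the faces the functions
\begin{align*}
\mu(g,J)&=e^{i(\vec\omega_+\cdot\vec J_++\vec\omega_-\cdot\vec J_-)}\,,\\
\Delta(g,j)&=\frac1{E_+^2-E_-^2}\exp\Big(i\,\frac{\vec Q_+\cdot\vec E_++\vec Q_-\cdot\vec E_-}{E_+^2-E_-^2}\Big)\,.
\end{align*}
Here $\vec\omega_\pm$ and $\vec E_\pm$ are the logarithms of the edge and the face holonomies, and the real vectors $\vec Q_\pm$ are quadratic in the tetrad sources $j$. One expands $\mu$ in matrix elements and takes the character coefficients of $\Delta$. In \cite{mik} these integrals are extended over the Lie algebra and evaluated as regularized power series in the sources. We take them over the group, with the principal logarithm $|\vec\omega_\pm|,|\vec E_\pm|\le2\pi$, and we make no expansion.

At fixed face labels, an edge irrep contributes only if it occurs in the tensor product of the four adjacent face irreps. The sum over the edge irreps and the intertwiners is therefore finite, and it equals $W_{\phi}(m)W_{\psi}(n)$, with
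\begin{equation}\label{phiJ}
\phi=\prod_le^{i\vec\omega_{l+}\cdot\vec J_{l+}}\,,\qquad\psi=\prod_le^{i\vec\omega_{l-}\cdot\vec J_{l-}}\,.
\end{equation}
In the face weight we integrate first over the directions of $\vec E_\pm$. With $z=E_+^2$, $z'=E_-^2$, $t=z-z'$ and $Q_\pm=|\vec Q_\pm|$, the result is $\int\chi_m\chi_nK_Q\,dg^+dg^-$, where
\begin{equation}
K_Q(z,z')=\frac1t\,\sinc\frac{Q_+\sqrt z}{t}\;\sinc\frac{Q_-\sqrt{z'}}{t}\,,\qquad\sinc u=\frac{\sin u}u\,.
\end{equation}
For $Q=(Q_+,Q_-)\ne0$ this integral converges absolutely. For $Q=0$ we take the principal value. Thus $Z_0(J,j)$ is a sum of the form (\ref{ZN}), with weights which depend on the face.

\begin{theorem}\label{src}
On every triangulation, the state sum $Z_0(J,j)$ converges as $N\to\infty$, for all real $j$ and complex $J$. The limit is entire in $J$ and continuous in $(J,j)$, it satisfies
\begin{equation}\label{bound} |Z_0(J,j)|\le C_T\exp\Big(2\pi\sum_l\big(|{\rm Im}\,\vec J_{l+}|+|{\rm Im}\,\vec J_{l-}|\big)\Big)\,, \end{equation}
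and $Z_0(0,0)$ is the partition function with the weight $\Delta_{\rm pv}$.
\end{theorem}

\begin{proof}
We first show that the kernels $K_Q$ define uniformly bounded forms on $L^2(0,\infty)$. By symmetry we may assume $Q_+\ge Q_-$ and $Q_+>0$. Put $a=Q_+\sqrt z$ and $b=Q_-\sqrt{z'}$. We claim that
\begin{equation}\label{ker}
\Big|K_Q(z,z')-\frac{1_{|t|>a}}t\Big|\le\frac{2a}{a^2+t^2}+\frac4{z+z'}\,.
\end{equation}
If $z'>4z$, the left side is at most $2/|t|\le4/(z+z')$. If $z'\le4z$, then $b\le2a$. In this case the left side is at most $1/a$ for $|t|\le a$, and at most $(a^2+b^2)/6|t|^3\le a/t^2$ for $|t|>a$. This proves (\ref{ker}).

Since $a$ depends only on $z$, the operator with the kernel $1_{|t|>a}/t$ is dominated pointwise by the maximal truncated Hilbert transform. The operator with the kernel $a/(a^2+t^2)$ is dominated by the Hardy-Littlewood maximal function. Both maximal operators are bounded on $L^2$ \cite{stein}. The kernel $(z+z')^{-1}$ is bounded on $L^2(0,\infty)$ by Hilbert's inequality. After the map (\ref{chv}), the face weights are therefore admissible, with norms bounded independently of $Q$.

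The convergence and the bound (\ref{bound}) now follow from (\ref{Z}). The logarithms in (\ref{phiJ}) are bounded, so $\phi$ and $\psi$ are entire functions of $J$ with values in $L^\infty$. Hence $\rho_\phi$ and $\rho_\psi$ are entire with values in $L^2$, and $Z_0$ is entire in $J$.

It remains to prove the continuity. Because of the uniform bounds, it suffices to show that each form $K_Q$ is continuous in $Q$ on smooth test functions with compact support in $(0,\infty)$. The same is then true for the tensor product, first on product functions and then on all of $L^2$. At $Q\neq0$ the continuity follows by dominated convergence. Let $Q\to0$, again with $Q_+\ge Q_-$. On the supports of the test functions, replacing $b$ by $Q_-\sqrt z$ changes $\sinc(b/t)$ by $O(Q_-)$. Since $|t^{-1}\sinc(a/t)|\le\min(1/a,1/|t|)$, the form changes by $O(Q_+\log(1/Q_+))$. At fixed $z$ the new kernel is odd in $t$, is bounded by $1/|t|$, and tends to $1/t$ pointwise. Subtracting the value of the test function at $t=0$ for $|t|<1$ and using dominated convergence, we see that the form tends to the principal value.
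\end{proof}

In particular, removing the tetrad sources selects the principal value prescription for the pole, and the derivatives of $Z_0$ with respect to $J$ are finite to all orders.

\section{Conclusions}

We have shown that the Euclidean tetrade model defines a finite amplitude on every simplicial triangulation. This holds for the weights of \cite{mik} and for the weights obtained by integrating over the group, and in the latter case it holds with sources. The quantum group and gauge fixing regularizations contemplated in \cite{mik} are thus unnecessary. The version of the Minkowski model obtained there by the continuation $\xi\to i$ is finite too, since (\ref{DM}) changes only by a constant factor. The proof applies to any $Spin(4)$ model with the BF vertex and admissible face weights.

On the four-sphere with six four-simplices, which was proposed in \cite{mik} as the first test of the model, the sum converges, but for $c\ne\frac12$ it does so only conditionally. No estimate of the absolute values of the terms could therefore have proved the general result. We do not know whether there are other closed triangulations on which absolute convergence fails.

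Several questions remain open. The perturbative coupling of matter requires derivatives of $Z_0$ with respect to $j$ at $j=0$, whereas we have proved only continuity in $j$. These derivatives contain higher powers of $(E_+^2-E_-^2)^{-1}$ and call for smoothness estimates on $\rho$. We have not treated the model based on the unitary irreps of $SL(2,\mathbb C)$. Finally, we have taken the factorization of the tetrad determinant over the faces, which is an approximation \cite{mik2}, as the definition of the model, and our bounds depend on the triangulation. The behaviour of the amplitudes (\ref{Z}) under refinement, and their semiclassical limit, are separate problems.

\end{document}
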